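\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=380pt,totalheight=600pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title[Contractibility and the faithfulness conjecture]
{Contractible globular sets and the faithfulness conjecture}
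\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maltsiniotis conjectured, and Bourke proved, that the functors in the tower
defining a cellular globular theory are faithful. We give a short elementary
proof. Every globular set sits inside a contractible one, and a single
induction along the tower shows that an action of any one stage on the
smaller globular set extends to an action of the whole theory on the larger.
Faithfulness follows on applying this to representable models.
\end{abstract}

\maketitle

\section{Introduction}

Operations which are subject to no equations are easy to extend. If a magma
$A$ is a subset of a set $B$ with a chosen point $\ast$, then the rule
\[
x\cdot y=\begin{cases} xy&\text{if }x,y\in A,\\ \ast&\text{otherwise}\end{cases}
\]
makes $B$ into a magma with $A$ as a submagma. Any further operations that we
care to add can be interpreted on $B$ as constant at $\ast$. So two terms
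which can be told apart in some magma can still be told apart once the
signature has been enlarged, and we see this without knowing anything about
free algebras for the larger signature.

This paper applies the same reasoning to the theories behind Grothendieck's
weak $\omega$-groupoids \cite{Grothendieck} and Maltsiniotis' weak
$\omega$-categories \cite{Maltsiniotis}. These \emph{cellular} globular
theories are built in stages
\[
\Theta_0=\T_0\longrightarrow\T_1\longrightarrow\T_2\longrightarrow\cdots
\longrightarrow\T_\omega ,
\]
each of which adds new operations with prescribed sources and targets. The
\emph{faithfulness conjecture} (Section~1.4 of \cite{Maltsiniotis},
Conjecture~4.1.7 of \cite{AraThesis}) says that all of the functors
$\T_m\to\T_n$ are faithful. It is the hypothesis under which Ara
\cite{AraThesis} compared Maltsiniotis' weak $\omega$-categories with those
of Batanin and Leinster.

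The conjecture was settled by Bourke in Theorem~5.2 of \cite{Bourke}, and
his is the only earlier proof known to us. He identifies the tower of
categories $\Mod(\T_n)$ with a tower of iterated algebraic injectives, using
bilimits of cochains at the last stage. He then adapts and iterates
Nikolaus' constructions \cite{Nikolaus} of free algebraic injectives and
their pushouts, so as to show that the units of the adjunctions in the tower
are cellular, and hence monic.

Here we follow the example of magmas instead, with a \emph{contractible}
globular set in the role of the pointed set $B$. The only equations imposed
on a new operation prescribe its source and target, and in a contractible
globular set such equations can always be solved. We may therefore fix $B$
at the outset, independently of the theory, and define all of the operations
on it by the one formula \eqref{eq:formula}. The proof needs no adjoint
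functors, colimits of models or presentability arguments, and quotes no
results: it uses just the universal properties by which the tower is defined.

The ingredients have precedents. Our extension result,
Proposition~\ref{prop:extension}, follows the pattern of the homotopy
invariance property of Boardman and Vogt \cite{BoardmanVogt}, as proved by
Berger and Moerdijk in Theorem~3.5(a) of \cite{BergerMoerdijk}: they extend
an action of a cofibrant operad along a suitable trivial cofibration by means
of the endomorphism operad of that map. Endomorphism theories of models and
of their morphisms appear in Proposition~2.5 of \cite{Bourke}, and the device
of keeping the old fillers on a subobject occurs within Nikolaus'
construction (see Section~4.1 of \cite{Bourke}). That contractible globular
sets carry weak higher categorical structure is familiar from the operadic
setting; see Chapter~9 of \cite{Leinster}. Recently, Section~3.1 of
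\cite{OpenAI} used a similar induction along the tower, under a bound on the
dimensions of arities, to put a model structure on a coskeleton. The
contribution of the present paper is to observe that an extension argument of
this kind suffices for the conjecture.

Section~\ref{sect:background} fixes the definitions. In
Section~\ref{sect:actions} we prove the extension result, and in
Section~\ref{sect:faithfulness} we deduce the conjecture as
Theorem~\ref{thm:faithfulness}. Section~\ref{sect:further}, which is not
needed for the proof, records some further consequences.

\section{Background}\label{sect:background}

Our definitions are those of \cite{Bourke}, and go back to
\cite{Berger,Maltsiniotis}.

\subsection{Globular sets and globular sums}

A \emph{globular set} $A$ consists of sets $A(k)$ of $k$-cells, for
$k\in\mathbb N$, and functions $s,t\colon A(k+1)\to A(k)$ with $ss=st$ and
$ts=tt$. Globular sets are the presheaves on the globe category $\G$, whose
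generating maps we write as $\sigma,\tau\colon k\to k+1$. Two $k$-cells $x,y$
are \emph{parallel} if $k=0$, or if $sx=sy$ and $tx=ty$. A \emph{lifting} of
$(x,y)$ is a $(k+1)$-cell with source $x$ and target $y$, and $A$ is
\emph{contractible} when all of its parallel pairs have liftings.

A \emph{table of dimensions} is a sequence $\vec p=(p_1,\ldots,p_{2l+1})$ of
natural numbers with $p_{2j-1}>p_{2j}<p_{2j+1}$. It determines a zigzag
\[
p_1\xleftarrow{\ \tau\ }p_2\xrightarrow{\ \sigma\ }p_3
\xleftarrow{\ \tau\ }\cdots\xrightarrow{\ \sigma\ }p_{2l+1}
\]
of iterated cotarget and cosource maps in $\G$. In a category under $\G$, a
colimit of the image of this zigzag is called a \emph{globular sum}. Let
$Y\vec p$ be the globular sum of representables in $[\G^{\op},\Set]$. The
category $\Theta_0$ has the tables as its objects, and the maps
$Y\vec p\to Y\vec q$ as its morphisms $\vec p\to\vec q$. It lies under $\G$
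by $k\mapsto(k)$, and $\vec p$ is the globular sum of the $(p_j)$.

For a globular set $A$ we put
\[
A(\vec p)=[\G^{\op},\Set](Y\vec p,A),
\]
identifying $A((k))$ with $A(k)$. This extends $A$ to a presheaf on
$\Theta_0$ which sends globular sums to limits. In other words, $A(\vec p)$
is the set of tuples of cells $a_j\in A(p_j)$ that match along the zigzag. If
$A$ is a globular subset of $B$, then $A(\vec p)\subseteq B(\vec p)$ consists
of the tuples all of whose entries lie in $A$.

\subsection{Cellular globular theories}

A \emph{globular theory} is a category $\T$ with a functor
$J\colon\Theta_0\to\T$ which is the identity on objects and preserves
globular sums. Morphisms of theories are functors under $\Theta_0$, so that
$\Theta_0$ is the initial theory. A \emph{model} of $\T$ is a presheaf on
$\T$ sending globular sums to limits. In particular each representable
presheaf is a model. Models and natural transformations form the category
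$\Mod(\T)$.

Morphisms $u,v\colon(k)\to\vec p$ of $\T$ are \emph{parallel} if $k=0$, or if
$u\sigma=v\sigma$ and $u\tau=v\tau$. A \emph{lifting} of $(u,v)$ is a
morphism $h\colon(k+1)\to\vec p$ with $h\sigma=u$ and $h\tau=v$. Given a
family $\I=(u_i,v_i)_{i\in I}$ of parallel pairs, the result of \emph{freely
adjoining liftings} is a morphism of theories $J_\I\colon\T\to\T_\I$ together
with liftings $\varphi_i$ of the pairs $(J_\I u_i,J_\I v_i)$, having the
following universal property.
\begin{itemize}
\item[(U)] For each morphism of theories $Q\colon\T\to\mathbb S$ and each
choice of liftings $h_i$ of the pairs $(Qu_i,Qv_i)$, exactly one morphism of
theories $Q'\colon\T_\I\to\mathbb S$ satisfies $Q'J_\I=Q$ and
$Q'\varphi_i=h_i$ for all $i$.
\end{itemize}

\begin{Definition}
A \emph{cellular tower} is a chain of globular theories
$(\T_n)_{n\leq\omega}$, with connecting morphisms
$J^m_n\colon\T_m\to\T_n$, such that $\T_0=\Theta_0$, each $J^n_{n+1}$ freely
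adjoins liftings for some family of parallel pairs in $\T_n$, and $\T_\omega$
is the colimit of the theories $\T_n$ for $n<\omega$. A theory is
\emph{cellular} if it is the last term of such a tower.
\end{Definition}

The families are arbitrary, so this includes the towers of
\cite{Maltsiniotis,AraHomotopy} in which only certain admissible pairs may be
used.

\section{Actions on contractible globular sets}\label{sect:actions}

\subsection{Endomorphism theories}

For a globular set $B$, let $\End(B)$ be the category whose objects are the
tables, and whose morphisms $\vec p\to\vec q$ are the functions
$B(\vec q)\to B(\vec p)$, composed in the reverse order. The presheaf $B$ on
$\Theta_0$ gives an identity on objects functor $\Theta_0\to\End(B)$, which
sends $\sigma$ and $\tau$ to $s$ and $t$. For a globular subset
$A\subseteq B$, this functor lands in the subcategory
\[
\End(B,A)\subseteq\End(B)
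\]
of those functions $B(\vec q)\to B(\vec p)$ which carry $A(\vec q)$ into
$A(\vec p)$.

Both categories are globular theories. Indeed, a function from $B(\vec q)$
into the limit $B(\vec p)$ is the same thing as a matching family of
functions into the sets $B(p_j)$, and it carries $A(\vec q)$ into $A(\vec p)$
just when the $j$th of these carries $A(\vec q)$ into $A(p_j)$ for every $j$.
Restriction of functions is a morphism of theories
\[
R\colon\End(B,A)\longrightarrow\End(A).
\]

An \emph{action} of a theory $\T$ on $A$ is a morphism of theories
$\alpha\colon\T\to\End(A)$. It determines the model
$\vec p\mapsto A(\vec p)$, $f\mapsto\alpha(f)$. We recall the standard
converse.

\begin{Lemma}\label{lem:models}
Each model $X$ of $\T$ is isomorphic to the model determined by an action.
\end{Lemma}

\begin{proof}
Let $A$ be the restriction of $X$ to $\G$. The $k$-cells of $Y\vec p$ are the
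maps $c\colon(k)\to\vec p$ of $\Theta_0$, so we can define
$e_{\vec p}\colon X(\vec p)\to A(\vec p)$ by $e_{\vec p}(x)(c)=X(Jc)(x)$.
These functions are natural in $\vec p\in\Theta_0$ and are identities when
$\vec p=(k)$. Since both sides send globular sums to limits, they are all
bijections. For $f\colon\vec p\to\vec q$ in $\T$ put
$\alpha(f)=e_{\vec p}\circ Xf\circ e_{\vec q}^{-1}$. The functor $\alpha$
lies under $\Theta_0$ by naturality, and $e$ is the required isomorphism.
\end{proof}

\subsection{Extending actions}

\begin{Lemma}\label{lem:contractible}
Each globular set $A$ is a globular subset of a contractible one.
\end{Lemma}

\begin{proof}
Put $B(0)=A(0)$ and, recursively,
\[
B(k+1)=A(k+1)\sqcup\{(x,y): x,y\in B(k)\text{ are parallel}\}.
\]
The cells of $A$ keep their sources and targets, whilst the new cell $(x,y)$
has source $x$ and target $y$. It satisfies the globular identities because
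$x$ and $y$ are parallel, and it is a lifting of that pair.
\end{proof}

\begin{Proposition}\label{prop:extension}
Let $(\T_n)_{n\leq\omega}$ be a cellular tower, let $m\leq\omega$, and let
$\alpha$ be an action of $\T_m$ on a globular subset $A$ of a contractible
globular set $B$. Then there is an action $\beta$ of $\T_\omega$ on $B$ such
that, for each morphism $f$ of $\T_m$, the function $\beta(J^m_\omega f)$
restricts to $\alpha(f)$.
\end{Proposition}

\begin{proof}
Fix a lifting $\ell(x,y)$ for each parallel pair $(x,y)$ in $B$. For
$r\leq m$ put $\E_r=\End(B,A)$ and $\alpha_r=\alpha J^r_m$, and for $r>m$ put
$\E_r=\End(B)$. By induction on $r\leq\omega$ we construct morphisms of
theories $\beta_r\colon\T_r\to\E_r\subseteq\End(B)$, compatible with the
connecting morphisms, such that
\begin{equation}\label{eq:invariant}
R\beta_r=\alpha_r\qquad\text{whenever }r\leq m.
\end{equation}
Then $\beta=\beta_\omega$ is as required, by the case $r=m$ of
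\eqref{eq:invariant}. As $\T_0$ is initial, there is a unique $\beta_0$, and
it satisfies \eqref{eq:invariant}.

Suppose $\beta_r$ given, with $r<\omega$, and let $\T_{r+1}$ be obtained by
adjoining liftings $\varphi_i$ for the pairs
$u_i,v_i\colon(k_i)\to\vec p_i$. Since $\beta_r$ is a morphism of theories,
the $k_i$-cells $\beta_r(u_i)(b)$ and $\beta_r(v_i)(b)$ are parallel for each
$b\in B(\vec p_i)$. So we may define $h_i\colon B(\vec p_i)\to B(k_i+1)$ by
\begin{equation}\label{eq:formula}
h_i(b)=
\begin{cases}
\alpha_{r+1}(\varphi_i)(b)&\text{if }r<m\text{ and }b\in A(\vec p_i),\\[2pt]
\ell\bigl(\beta_r(u_i)(b),\,\beta_r(v_i)(b)\bigr)&\text{otherwise.}
\end{cases}
\end{equation}
The cell $h_i(b)$ has source $\beta_r(u_i)(b)$ and target $\beta_r(v_i)(b)$.
In the second case this is the defining property of $\ell$. In the first we
have, by \eqref{eq:invariant},
\[
s(h_i(b))=\alpha_{r+1}(\varphi_i\sigma)(b)=\alpha_r(u_i)(b)=\beta_r(u_i)(b),
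\]
and likewise for the target. Moreover, if $r<m$ then $h_i$ belongs to
$\End(B,A)$ and $Rh_i=\alpha_{r+1}(\varphi_i)$. Thus, whether or not $r<m$,
the function $h_i$ is a lifting of $(\beta_ru_i,\beta_rv_i)$ in $\E_{r+1}$,
and (U) extends $\beta_r$ to $\beta_{r+1}\colon\T_{r+1}\to\E_{r+1}$ with
$\beta_{r+1}(\varphi_i)=h_i$. If $r<m$, the morphisms $R\beta_{r+1}$ and
$\alpha_{r+1}$ agree on each $\varphi_i$ and after composition with
$J^r_{r+1}$, and so are equal by the uniqueness in (U).

Finally, the $\beta_r$ for $r<\omega$ induce a morphism
$\beta_\omega\colon\T_\omega\to\E_\omega$ from the colimit. If $m=\omega$
then $R\beta_\omega=\alpha$, because the two agree after composition with
each $J^r_\omega$.
\end{proof}

\section{The faithfulness conjecture}\label{sect:faithfulness}

\begin{Theorem}[The faithfulness conjecture]\label{thm:faithfulness}
In any cellular tower, the functor $J^m_n\colon\T_m\to\T_n$ is faithful for
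all $m<n\leq\omega$.
\end{Theorem}

\begin{proof}
Let $f,g\colon\vec p\to\vec q$ in $\T_m$ satisfy $J^m_nf=J^m_ng$, so that
also $J^m_\omega f=J^m_\omega g$. Given an action $\alpha$ of $\T_m$ on a
globular set $A$, choose a contractible $B\supseteq A$ by
Lemma~\ref{lem:contractible}, and an action $\beta$ on $B$ as in
Proposition~\ref{prop:extension}. Then $\alpha(f)=\alpha(g)$, both being the
restriction of the function $\beta(J^m_\omega f)=\beta(J^m_\omega g)$. By
Lemma~\ref{lem:models} it follows that $Xf=Xg$ for every model $X$ of $\T_m$.
Taking $X=\T_m(-,\vec q)$ and evaluating at the identity of $\vec q$ gives
$f=g$.
\end{proof}

The proof uses the stages of the tower below $m$ as well as those above it.
The next example shows that some such hypothesis on $\T_m$ is needed.

\begin{Example}
Let $A(k)=\{0,1\}$ for all $k$, with $s$ and $t$ the identity, and let
$\T=\End(A)$. Then $\sigma=\tau\colon(0)\to(1)$ in $\T$. The two permutations
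of $\{0,1\}$ are distinct parallel morphisms $u,v\colon(0)\to(0)$. On freely
adjoining a lifting $\varphi$ for this pair we get
$J_\I u=\varphi\sigma=\varphi\tau=J_\I v$, so that
$J_\I\colon\T\to\T_\I$ is not faithful.
\end{Example}

\section{Free models and longer towers}\label{sect:further}

In \cite{Bourke} the conjecture is deduced from Theorem~5.1 of that paper,
which concerns free models. Its conclusions about monomorphisms and
faithfulness also follow directly from Proposition~\ref{prop:extension}. We
do not reprove its finer assertions about cellular maps, nor the description
of models as iterated algebraic injectives, both of which our argument
bypasses.

Given a cellular tower, let $U^n_m\colon\Mod(\T_n)\to\Mod(\T_m)$ and
$U^n\colon\Mod(\T_n)\to[\G^{\op},\Set]$ be the restriction functors. They are
functors between locally presentable categories which preserve limits and
filtered colimits, and so have left adjoints $F^n_m$ and $F^n$ by
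Theorem~1.66 of \cite{AdamekRosicky}.

\begin{Corollary}
Let $m\leq n\leq\omega$.
\begin{enumerate}
\item Each unit $X\to U^n_mF^n_mX$ is monic, and so $F^n_m$ is faithful.
\item In $\Mod(\T_n)$, any transfinite composite of pushouts of maps $F^nj$,
with $j$ a monomorphism of globular sets, is monic.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $X$ be a model of $\T_m$, which we may take to be given by an action on a
globular set $A$. Applying Lemma~\ref{lem:contractible} to $A$ with one extra
$0$-cell gives a non-empty contractible $B\supseteq A$.
Proposition~\ref{prop:extension} then provides a model $W$ of $\T_n$ with
$U^nW=B$, for which the inclusions $A(\vec p)\subseteq B(\vec p)$ form a
monomorphism $e\colon X\to U^n_mW$. Since $e$ factors through the unit at
$X$, that unit is monic. This proves (1).

For (2), take $m=n$ and let $f\colon X\to Z$ be such a composite. Maps into
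$B$ extend along any monomorphism $j$ of globular sets, by induction on
dimension: send new $0$-cells anywhere, and each new higher cell to a lifting
of the images of its source and target. Hence maps into $W$ extend along each
$F^nj$, and so along pushouts and transfinite composites of these. In
particular the monomorphism $e\colon X\to W$ factors through $f$, which is
therefore monic.
\end{proof}

\begin{Remark}
The last paragraph of the proof of Proposition~\ref{prop:extension} applies
at any limit ordinal. Consequently that proposition and
Theorem~\ref{thm:faithfulness} hold, with the same proofs, for towers of any
ordinal length in which each limit stage is the colimit of the earlier ones.
\end{Remark}

\end{document}
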